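\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Constant Subsidies for Fair Division with Market Values\\ via Fractional Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ranjan, Sanpui and Nimbhorkar \cite{RSN} recently studied the division of indivisible goods that have both subjective values and a common market value. Envy has to be removed in each of the two dimensions by a separate subsidy. For $n$ additive agents and item values in $[0,1]$, they showed that a total subsidy of $2(n-1)$ can be necessary and that $O(n^2)$ is sufficient. We close this gap up to a constant factor. For every $n$ and any number of items, a constant subsidy per agent suffices, so the worst-case total is $\Theta(n)$. More generally, we allow mixtures of goods and chores and $d$ market valuations, and obtain a subsidy of $O(d)$ per agent in each dimension. The proof is topological and does not give a polynomial-time algorithm.
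\end{abstract}

\section{Introduction}

This paper is about the amount of money needed to remove envy when indivisible items are judged both by personal taste and by market price.

Think of several heirs who share an estate. Each heir has her own view of the paintings and the furniture, and each object also has an appraised price. An heir may complain that she likes another share better than hers, or that another share would sell for more. The executor may add money to settle either complaint. How much does the executor have to set aside?

Without the appraised prices, this is the subsidy problem of Halpern and Shah \cite{HS}. There are $n$ agents with additive valuations, and no item is worth more than one dollar to anyone. Brustle et al.\ \cite{BDNSV} proved that one dollar per agent is then enough, however many items there are. If only the prices matter, one dollar per agent is again enough, since we can always add the next item to the cheapest bundle. These two guarantees are achieved by different allocations, which leads to the following question.
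\begin{quote}
\emph{Is there always one allocation for which a constant subsidy per agent removes both kinds of envy?}
\end{quote}

\paragraph{Market values.}
Fair division with market values was introduced by Barman et al.\ \cite{BELS}. It is also a special case of the model of Bu et al.\ \cite{BLLST}. Ranjan, Sanpui and Nimbhorkar \cite{RSN} added subsidies to the model and asked how large they have to be. For $m$ goods they obtained the total subsidy
$$(n-1)\bigl(1+\min\{\lceil m/n\rceil,\ n/2\}\bigr),$$
which is quadratic in $n$ in the worst case. They obtained linear bounds when all market values are $1$, or all are in $\{0,1\}$, and they showed that $2(n-1)$ can be necessary.

The difficulty is that subjective envy adds up along paths. If agent $1$ envies agent $2$ by a dollar, agent $2$ envies agent $3$ by a dollar, and so on, then agent $1$ has to be paid about $n$ dollars. So it is not enough to round an envy-free fractional allocation with a constant error in each bundle.

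\paragraph{Our results and technique.}
We answer the question positively. For any additive valuations and any $d$ additive market valuations, all with item values in $[-1,1]$, there is a complete allocation that is envy-free with $O(d)$ dollars per agent and in which any two bundles differ by $O(d)$ in every market valuation (Theorem~\ref{thm:main}). For $d=1$ the worst-case total subsidy is therefore $\Theta(n)$.

The main idea is to round a fractional assignment of \emph{whole bundles} to agents. We build a distribution over bundles, treat it as the supply in a fractional assignment problem, and consider the envy-free prices of that problem. A Borsuk--Ulam argument chooses the distribution so that its bundles have nearly equal prices and nearly equal market values. In any matching in the support of the assignment, each agent gets a bundle that she demands at these same prices. Hence no error builds up along paths.

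Such a matching leaves some items unallocated, and so it reduces the instance to one with fewer items. We give two reductions of this kind. The first leaves $O(dn^{4/3})$ items and the second leaves $O(dn)$. The last $O(dn)$ items can be handed out directly.

Our result is an existence theorem, and we have not tried to optimize its constant. The dependence on $n$ is optimal. The right dependence on $d$ lies between $\sqrt d$ and $d$, and we do not determine it.

\paragraph{Related work.}
Discrepancy theory already gives an improvement on the quadratic bound. One can partition the items so that each agent, and also the market, values all bundles equally up to $O(\sqrt n)$; see Manurangsi and Suksompong \cite{MS}. A welfare-maximizing assignment of these bundles then needs $O(\sqrt n)$ dollars per agent. This route cannot go further, because the discrepancy can be $\Omega(\sqrt n)$ \cite{MM}.

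Another line of work has no market values but allows non-additive valuations. Dupr\'e la Tour and Fujii \cite{DF} obtained $O(\sqrt{n\log n})$ dollars per agent when $n$ is a prime power. They used the constrained necklace splitting of Joji\'c, Panina and \v{Z}ivaljevi\'c \cite{JPZ}, which refines Alon's theorem \cite{Alon}. Dupr\'e la Tour and Suzuki \cite{DS} proved the same bound for every $n$ when the valuations are nonnegative or nonpositive. They did so by equalizing the expected prices of the bundles of a random partition. Dupr\'e la Tour, Mackenzie and Suzuki \cite{DMS} reached $O(\log n)$ for monotone valuations, with an algorithm that does not control a second valuation. Whether a constant suffices for monotone valuations is a different question, and we do not resolve it.

We borrow several ideas. Equalizing prices by a topological argument comes from \cite{DS}, and giving each part of a necklace few intervals comes from \cite{JPZ,DF}. Envy-free prices of assignment problems go back to Shapley and Shubik \cite{SS}. Assignment problems whose supply is a probability distribution were used by Bei and Huang \cite{BH} and by Hartline, Kleinberg and Malekian \cite{HKM}, and with entropy regularization by Dughmi et al.\ \cite{DHKN}. Passing from a doubly stochastic demand matrix to a matching is Gale's argument \cite{Gale}.

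\section{Preliminaries}

\subsection{Notations.}

We write $[n]=\{1,\dots,n\}$ and $\Z_p=\Z/p\Z$. Logarithms are natural, and $\mathbf{e}(z)=\exp(2\pi\sqrt{-1}\,z)$. The symbol $|\cdot|$ denotes the cardinality of a set of items, and the length of a subset of a line or a circle.

\subsection{Model and definitions.}

An \emph{instance} has $n\ge 2$ agents and consists of the following.
\begin{itemize}
\item A set $M=[m]$ of indivisible items. Its subsets are called \emph{bundles}.
\item A \emph{subjective valuation} $v_i:2^M\to\R$ for each agent $i\in[n]$.
\item \emph{Market valuations} $c_1,\dots,c_d:2^M\to\R$, common to all agents, where $d\ge1$.
\end{itemize}
All valuations are additive, and give every single item a value in $[-1,1]$. The model of \cite{RSN} is the case $d=1$ with item values in $[0,1]$.

\paragraph{Allocations.}
An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint bundles, where agent $i$ gets $A_i$. It is \emph{complete} if every item is allocated.

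\paragraph{Subsidies.}
A vector $s\in\R^n_{\ge0}$ \emph{removes subjective envy} if
\begin{equation}\label{eq:ef}
v_i(A_i)+s_i\ \ge\ v_i(A_j)+s_j\qquad\text{for all } i,j\in[n].
\end{equation}
Each market valuation $c_r$ has its own subsidy vector, which has to satisfy \eqref{eq:ef} with $c_r$ in place of $v_i$. The least such vector pays $\max_j c_r(A_j)-c_r(A_i)$ to agent $i$. So the next definition says that at most $\alpha$ dollars per agent are needed in each dimension.

\begin{definition}
An allocation is \emph{$\alpha$-fair} if some $s\in[0,\alpha]^n$ satisfies \eqref{eq:ef}, and $|c_r(A_i)-c_r(A_j)|\le\alpha$ for all $r\in[d]$ and $i,j\in[n]$.
\end{definition}

\begin{lemma}\label{lem:union}
Suppose that $(A_i)$ is $\alpha$-fair, that $(A'_i)$ is $\alpha'$-fair, and that no item is allocated in both. Then $(A_i\cup A'_i)$ is $(\alpha+\alpha')$-fair.
\end{lemma}

\begin{proof}
Add the two subsidy vectors and the corresponding inequalities, and use additivity.
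\end{proof}

\subsection{Known results.}

We use three published theorems. The first is Dold's version of the Borsuk--Ulam theorem. See \cite{Mat} for background.

\begin{fact}[\cite{Dold}]\label{fact:dold}
Let $p$ be a prime, and let $\Z_p$ act freely on a finite simplicial complex $X$. Let $V$ be a finite-dimensional real representation of $\Z_p$ with no nonzero fixed vector. If $X$ is $(\dim V-1)$-connected, then every continuous equivariant map $X\to V$ has a zero.
\end{fact}

Recall that the join of an $a$-connected complex and a $b$-connected complex is $(a+b+2)$-connected. In particular, the join of $K$ nonempty finite sets is $(K-2)$-connected.

The \emph{$a\times b$ chessboard complex} has the squares of an $a\times b$ board as its vertices. Its faces are the sets with at most one square in each row and in each column.

\begin{fact}[\cite{BLVZ}]\label{fact:chess}
The $p\times(2p-1)$ chessboard complex is $(p-2)$-connected.
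\end{fact}

Baker, Harman and Pintz proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. We need only the following weaker consequence.

\begin{fact}[\cite{BHP}]\label{fact:prime}
There is an absolute constant $C_0$ such that $[n,\,n+C_0n^{2/3}]$ contains a prime for every $n\ge2$.
\end{fact}

\section{Fair allocations via envy-free prices}

In this section we define prices on bundles and explain how they certify fairness. Both reductions rest on this certificate.

\subsection{Fractional assignment problem.}

Let $u\in\R^n$, and think of $u_i$ as the utility promised to agent $i$. Her bid for a bundle $S$ is $v_i(S)-u_i$. The \emph{price} of $S$ is the highest bid,
$$\phi_u(S)=\max_{i}\,\bigl(v_i(S)-u_i\bigr).$$
Agent $i$ \emph{$\eps$-wins} $S$ if her bid is at least $\phi_u(S)-\eps$. Like the market valuations, $\phi_u$ changes by at most $1$ when one item is added or removed.

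For a parameter $\beta>0$, we assign to agent $i$ the fraction
$$x_i(S;u)=\frac{\exp\bigl((v_i(S)-u_i)/\beta\bigr)}{\sum_{j=1}^n\exp\bigl((v_j(S)-u_j)/\beta\bigr)}$$
of the bundle $S$. These fractions sum to $1$, and
\begin{equation}\label{eq:losers}
\sum_{i\,:\,i\text{ does not $\eps$-win }S}x_i(S;u)\ \le\ n\,e^{-\eps/\beta}.
\end{equation}
The next lemma says that any distribution over bundles can be shared evenly in this way.

\begin{lemma}\label{lem:prices}
Fix $\beta>0$. There is a continuous map $\lambda\mapsto u(\lambda)$ from the probability distributions on $2^M$ to $\R^n$ such that $\E_{S\sim\lambda}[x_i(S;u(\lambda))]=1/n$ for every agent $i$.
\end{lemma}

\begin{proof}
On the hyperplane $H=\{u:\sum_iu_i=0\}$, consider
$$\Psi_\lambda(u)=\beta\,\E_{S\sim\lambda}\Bigl[\log\sum_{i}\exp\bigl((v_i(S)-u_i)/\beta\bigr)\Bigr].$$
Its second derivative in a direction $z$ is $1/\beta$ times the expected variance of the coordinates of $z$ under the positive weights $x_i(S;u)$. So $\Psi_\lambda$ is strictly convex on $H$. Moreover, $\Psi_\lambda(0)\le m+\beta\log n$ and $\Psi_\lambda(u)\ge-m-\min_iu_i$. Hence it has a unique minimizer $u(\lambda)$ on $H$, and this minimizer lies in a compact set that does not depend on $\lambda$. Since $\Psi$ is jointly continuous, uniqueness implies that $u(\lambda)$ is continuous.

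At the minimizer, the partial derivatives $-\E_{S\sim\lambda}[x_i(S;u)]$ are all equal. They sum to $-1$, so each is $-1/n$.
\end{proof}

We round fractional assignments with the following standard lemma. It lets us throw away less than one unit of mass before rounding.

\begin{lemma}\label{lem:round}
Let $y$ be a nonnegative matrix with $n$ rows, in which all row sums and column sums are at most $1$. If the entries sum to more than $n-1$, then there is an injective map $\pi$ from rows to columns with $y_{i,\pi(i)}>0$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, by K\H{o}nig's theorem, some $n-1$ rows and columns cover all positive entries. The entries then sum to at most $n-1$.
\end{proof}

\subsection{From prices to subsidies.}

\begin{lemma}[Certificate Lemma]\label{lem:cert}
Let $\alpha,\rho\ge0$. Suppose that for every $\eps\in(0,1)$ there are a vector $u$ and an allocation $(A_i)$ such that:
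\begin{enumerate}
\item at most $\rho$ items are unallocated;
\item each agent $i$ $\eps$-wins $A_i$;
\item $|f(A_i)-f(A_j)|\le\alpha+2\eps$ for all $i,j$ and all $f\in\{\phi_u,c_1,\dots,c_d\}$.
\end{enumerate}
Then there is an $\alpha$-fair allocation with at most $\rho$ unallocated items.
\end{lemma}

\begin{proof}
Let $P=\max_j\phi_u(A_j)$ and $s_i=P-\phi_u(A_i)\in[0,\alpha+2\eps]$. For all $i$ and $j$,
$$v_i(A_j)+s_j\ \le\ u_i+P\ \le\ v_i(A_i)+s_i+\eps.$$
There are finitely many allocations, so one of them occurs for a sequence $\eps\to0$. Along a subsequence the vectors $s$ converge. The limit shows that this allocation is $\alpha$-fair.
\end{proof}

When there are few items, the prices of any balanced partition are close to each other.

\begin{lemma}\label{lem:few}
If $m\le bn$ for an integer $b$, then there is a complete $2b$-fair allocation.
\end{lemma}

\begin{proof}
Split $M$ into $n$ bundles of at most $b$ items each. Number them so that giving $A_i$ to agent $i$ maximizes the total subjective value. By duality for the assignment problem, there are prices $p_j$ with $v_i(A_i)-p_i\ge v_i(A_j)-p_j$ for all $i,j$. Then $p_i-p_j\le v_i(A_i)-v_i(A_j)\le2b$. So $s_i=\max_jp_j-p_i$ lies in $[0,2b]$ and satisfies \eqref{eq:ef}. Every market value of a bundle lies in $[-b,b]$.
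\end{proof}

\section{Reduction to $O(dn^{4/3})$ items}\label{sec:first}

The first reduction removes the dependence on $m$.

\begin{theorem}\label{thm:first}
Every instance has a $56d$-fair allocation with at most $42d\,(2n)^{4/3}$ unallocated items.
\end{theorem}

\subsection{Main ideas.}

The natural way to equalize $n$ prices is to let $\Z_n$ permute the bundles. But $n$ need not be prime, and then Fact~\ref{fact:dold} does not apply. We get around this in two steps.

The first idea is to replace the $n$ bundles by one bundle $B(\tau)$ that changes as the time $\tau$ goes around a circle of length $n$. At each time $t$, the bundles $B(t),B(t+1),\dots,B(t+n-1)$ are disjoint and cover almost all items. The circle can be rotated by $\Z_q$ for any prime $q$. We take $q$ very large and cut the circle into $q$ windows. In some window the bundle changes by only $O(d)$ items. If we equalize the highest price across the windows, and also the lowest price, then the price stays in a band of width $O(d)$ around the whole circle. The same works for the market values.

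The second idea concerns the agents. Lemma~\ref{lem:prices} balances their shares on average over the circle, but we need them balanced near a single time $t$. We get this by also making the first $q/n$ Fourier coefficients of each agent's share vanish. That costs only $O(q)$ further equations. Averaging against a kernel concentrated near $t$ then gives an exactly doubly stochastic matrix, which we can round.

\subsection{The moving bundle.}

Fix a prime $q>\max\{m,\,3(2n)^{4/3}\}$, and put
$$\T=\R/n\Z,\qquad h=\frac nq,\qquad \delta=\frac{(2n)^{4/3}}{q},\qquad N=\Bigl\lfloor\frac qn\Bigr\rfloor,\qquad K=(2d+4)q.$$
Note that $\delta<1/3$ and $m+K\le7dq$.

Let $X$ be the join of $K$ copies of $\Z_q$. A point $\xi\in X$ consists of weights $t_1,\dots,t_K\ge0$ with sum $1$, and a \emph{phase} $\gamma_k\in\Z_q$ for each $k$ with $t_k>0$. The group $\Z_q$ acts freely by adding the same element to all phases. The complex $X$ is $(K-2)$-connected.

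A point $\xi$ defines a map $B=B_\xi:\T\to2^M$ as follows.
\begin{enumerate}
\item Cut $[0,m]$ into consecutive segments of lengths $mt_1,\dots,mt_K$. Let $a_{gk}$ be the length of the part of segment $k$ that lies in $[g-1,g]$. Call $k$ \emph{active} for item $g$ if $a_{gk}>0$. There are at most $m+K$ active pairs $(g,k)$.
\item For each active pair, let $\ell_{gk}=a_{gk}/(a_{g1}+\dots+a_{gk})\in(0,1]$. Define the following subsets of $\T$:
$$W_{gk}=[\gamma_kh,\ \gamma_kh+\ell_{gk}),\qquad
C_{gk}=[\gamma_kh+\delta,\ \gamma_kh+\ell_{gk}-\delta),\qquad
\widehat W_{gk}=W_{gk}+\Z.$$
The arc $C_{gk}$ is empty if $\ell_{gk}\le2\delta$. The first active index of $g$ has $\ell_{gk}=1$, and so $\widehat W_{gk}=\T$ for that index.
\item Given $\tau\in\T$, let $k$ be the last active index of $g$ with $\tau\in\widehat W_{gk}$. Put $g$ in $B(\tau)$ if and only if $\tau\in C_{gk}$.
\end{enumerate}

A \emph{jump} is a pair $(g,\tau)$ such that the indicator of $g\in B(\cdot)$ is discontinuous at $\tau$.

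\begin{lemma}\label{lem:moving}
The maps $B_\xi$ have the following properties.
\begin{enumerate}
\item[(a)] $B_{\gamma\cdot\xi}(\tau)=B_\xi(\tau-\gamma h)$ for all $\gamma\in\Z_q$. If $\xi'\to\xi$, then $|\{\tau:B_{\xi'}(\tau)\ne B_\xi(\tau)\}|\to0$.
\item[(b)] If $j,j'\in\Z_n$ are distinct and $|\sigma-\sigma'|\le\delta$, then $B(t+j+\sigma)$ and $B(t+j'+\sigma')$ are disjoint for every $t$.
\item[(c)] There are at most $56dq$ jumps.
\item[(d)] There is a time $t$ such that all but at most $42d(2n)^{4/3}$ items $g$ have an index $j\in\Z_n$ with $g\in B(t+j+\sigma)$ for all $|\sigma|\le\delta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $\gamma$ to all phases rotates all arcs by $\gamma h$, which gives the first claim. For the second, fix $g$ and let $k_0$ be its first active index at $\xi$. Set $\ell_{gk}=0$ for inactive $k$. For $k\ge k_0$ the denominator of $\ell_{gk}$ is bounded away from zero near $\xi$, so $\ell_{gk}$ is continuous at $\xi$. If $\ell_{gk}>0$ at $\xi$, then the phase $\gamma_k$ is constant near $\xi$. If $\ell_{gk}=0$ at $\xi$, then the three sets with index $k$ have length tending to zero. In both cases these sets converge in measure. An index $k<k_0$ can matter only outside $\widehat W_{gk_0}$, and this complement has length $n(1-\ell_{gk_0})\to0$.

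(b) Suppose that $g$ lies in the first bundle through the index $k$ and in the second through the index $k'$. By symmetry assume $k\le k'$. Since $t+j'+\sigma'\in C_{gk'}$, we have $t+j'+\sigma\in W_{gk'}$. Hence $t+j+\sigma\in\widehat W_{gk'}$, and the choice of $k$ in step 3 forces $k=k'$. Now $W_{gk}$ contains two distinct points that differ by an integer. This is impossible for a half-open arc of length at most $1$.

(c) Suppose that $g$ has $\mu$ active indices. The endpoints of its arcs $W_{gk}$ and $C_{gk}$ lie in at most $4\mu$ classes modulo $1$, and $g$ can jump only in these classes. The indicator of $g\in B(\cdot)$ is right-continuous and piecewise constant. By (b), among the $n$ points of one class, at most one has value $1$ and at most one has left limit $1$. So each class contains at most two jumps of $g$. In total there are at most $8(m+K)\le56dq$ jumps.

(d) The arcs $W_{gk}$ have at most $2(m+K)$ endpoints, counted with multiplicity. For a uniformly random $t$, each endpoint is within distance $3\delta/2$ of $t+\Z$ with probability $3\delta$. So for some $t$ the number of such endpoints is at most
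$$6\delta(m+K)\le42d(2n)^{4/3}.$$
Let $g$ be an item with no such endpoint. Let $k$ be its last active index with $t\in\widehat W_{gk}$, and choose $j$ with $t+j\in W_{gk}$. The closed arc of radius $3\delta/2$ around $t+j$ lies in $W_{gk}$ and misses $\widehat W_{gk'}$ for all active $k'>k$. So the closed arc of radius $\delta/2$ lies in $C_{gk}$, and $g$ belongs to $B(\cdot)$ throughout that arc.
\end{proof}

\subsection{A concentrated kernel.}

We use the classical Jackson kernel.

\begin{lemma}\label{lem:kernel}
There is a nonnegative trigonometric polynomial $\kappa$ of period $1$ and degree at most $N$ with
$$\int_{-1/2}^{1/2}\kappa(\sigma)\,d\sigma=1\qquad\text{and}\qquad\int_{\delta/2<|\sigma|\le1/2}\kappa(\sigma)\,d\sigma\le\frac1{4n}.$$
\end{lemma}

\begin{proof}
Let $L=\lfloor N/2\rfloor+1$. Then $L\ge(N+1)/2>q/(2n)$, so $(L\delta)^3\ge2n$. We have
$$\Bigl(\frac{\sin\pi L\sigma}{\sin\pi\sigma}\Bigr)^2=\sum_{|\nu|<L}(L-|\nu|)\,\mathbf e(\nu\sigma).$$
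The square of this function has degree $2(L-1)\le N$. Its integral over a period is $\sum_{|\nu|<L}(L-|\nu|)^2=(2L^3+L)/3$. Let $\kappa$ be this square divided by its integral. Since $|\sin\pi\sigma|\ge2|\sigma|$ for $|\sigma|\le1/2$, the tail integral is at most
$$\frac{3}{2L^3}\cdot2\int_{\delta/2}^{\infty}\frac{d\sigma}{(2\sigma)^4}=\frac1{2(L\delta)^3}\le\frac1{4n}.$$
\end{proof}

\subsection{The reduction.}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Fix $\eps\in(0,1)$. We verify the hypotheses of the Certificate Lemma. Choose $\beta>0$ so small that
\begin{equation}\label{eq:beta}
\bigl(n^2+2(d+1)\,n\max\kappa\bigr)\,e^{-\eps/\beta}<\tfrac12.
\end{equation}

\paragraph{Choosing the moving bundle.}
For $\xi\in X$, let $\lambda$ be the distribution of $B_\xi(\tau)$ for a uniform $\tau\in\T$, and let $u=u(\lambda)$ be given by Lemma~\ref{lem:prices}. By Lemma~\ref{lem:moving}(a), $u$ is a continuous function of $\xi$ and is invariant under $\Z_q$. Since $\T$ has length $n$,
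\begin{equation}\label{eq:mean}
\int_\T x_i(B(\tau);u)\,d\tau=1\qquad\text{for all }i.
\end{equation}

Let $\mathcal F$ be the list of the $2(d+1)$ functions $\pm\phi_u,\pm c_1,\dots,\pm c_d$. Cut $\T$ into the windows $I_w=[wh,(w+1)h)$ for $w\in\Z_q$. Define
\begin{align*}
U_w(f)&=\beta\log\Bigl(\frac1h\int_{I_w}e^{f(B(\tau))/\beta}\,d\tau\Bigr)&&(f\in\mathcal F,\ w\in\Z_q),\\
Z_{i\nu}&=\int_\T x_i(B(\tau);u)\,\mathbf e(\nu\tau)\,d\tau&&(i\in[n],\ \nu\in[N]).
\end{align*}
By Lemma~\ref{lem:moving}(a), all of these are continuous in $\xi$. Acting by $\gamma\in\Z_q$ shifts the index $w$ cyclically and multiplies $Z_{i\nu}$ by $\mathbf e(\gamma\nu n/q)$. For $\gamma\ne0$ this factor is not $1$, because the prime $q$ exceeds both $\nu$ and $n$.

Subtract from each vector $(U_w(f))_{w\in\Z_q}$ its average. Together with the numbers $Z_{i\nu}$, this gives a continuous equivariant map from $X$ to a representation with no nonzero fixed vector. Its real dimension is
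$$2(d+1)(q-1)+2nN\ \le\ K-1.$$
By Fact~\ref{fact:dold} the map has a zero. From now on $\xi$ is such a zero. Then all $Z_{i\nu}$ vanish, and $U_w(f)$ has a value $U(f)$ that does not depend on $w$.

\paragraph{Prices and market values.}
By Lemma~\ref{lem:moving}(c), some window contains at most $56d$ jumps. On that window, $f(B(\tau))$ varies by at most $56d$ for each $f\in\mathcal F$. The number $U_w(f)$ is at most the maximum of $f(B(\tau))$ on $I_w$. Therefore
\begin{equation}\label{eq:band}
U(f)+U(-f)\le56d\qquad\text{for all }f\in\mathcal F.
\end{equation}

Call a time $\tau$ \emph{regular} if $f(B(\tau))\le U(f)+\eps$ for all $f\in\mathcal F$. By Markov's inequality in each window, the irregular times have total length at most $2(d+1)\,n\,e^{-\eps/\beta}$. By \eqref{eq:band}, any two regular times $\tau$ and $\tau'$ satisfy
\begin{equation}\label{eq:close}
|f(B(\tau))-f(B(\tau'))|\le56d+2\eps\qquad\text{for all }f\in\mathcal F.
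\end{equation}

\paragraph{Assigning the bundles.}
Let $t$ be the time given by Lemma~\ref{lem:moving}(d). For $i\in[n]$ and $j\in\Z_n$, put
$$y_{ij}=\int_{-1/2}^{1/2}\kappa(\sigma)\,x_i\bigl(B(t+j+\sigma);u\bigr)\,d\sigma.$$
Every column of $y$ sums to $1$. Since $\kappa$ has period $1$, row $i$ sums to
$$\int_\T\kappa(\tau-t)\,x_i(B(\tau);u)\,d\tau.$$
Expand $\kappa$ in its Fourier series. The constant term contributes $1$ by \eqref{eq:mean}. Every other term contributes a multiple of some $Z_{i\nu}$ or of its conjugate, and so contributes $0$. Hence $y$ is doubly stochastic.

Now remove from the integral defining $y_{ij}$ those $\sigma$ for which
\begin{itemize}
\item $|\sigma|>\delta/2$, or
\item the time $t+j+\sigma$ is irregular, or
\item agent $i$ does not $\eps$-win $B(t+j+\sigma)$.
\end{itemize}
Summed over all $i$ and $j$, the first condition removes mass at most $1/4$ by Lemma~\ref{lem:kernel}. The second removes at most $2(d+1)\,n\,e^{-\eps/\beta}\max\kappa$. The third removes at most $n^2e^{-\eps/\beta}$ by \eqref{eq:losers}. By \eqref{eq:beta}, the remaining mass exceeds $n-1$.

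Lemma~\ref{lem:round} gives a bijection $\pi:[n]\to\Z_n$ and, for each $i$, a number $\sigma_i$ that was not removed from $y_{i,\pi(i)}$. Give agent $i$ the bundle
$$A_i=B(t+\pi(i)+\sigma_i).$$
All $|\sigma_i|$ are at most $\delta/2$, so these bundles are disjoint by Lemma~\ref{lem:moving}(b). Since $\pi$ is onto, Lemma~\ref{lem:moving}(d) shows that they leave at most $42d(2n)^{4/3}$ items unallocated. Each agent $\eps$-wins her bundle. All chosen times are regular, so \eqref{eq:close} applies. The Certificate Lemma with $\alpha=56d$ finishes the proof.
\end{proof}

\section{Reduction to $O(dn)$ items}

The second reduction deals with a composite $n$ in a cruder way. It forms $p\ge n$ bundles of nearly equal size for a prime $p$, and discards $p-n$ of them. This loses a fraction of all the items, which we can afford once the first reduction has been applied.

\begin{theorem}\label{thm:second}
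For every prime $p\ge n$, every instance has a $12d$-fair allocation with at most $m(p-n)/p+6dn$ unallocated items.
\end{theorem}

\subsection{Random bundles from a necklace.}

Let $D=d+2$, so that $D\le3d$. Let $Y$ be the join of $D$ copies of the $p\times(2p-1)$ chessboard complex, with the rows indexed by $\Z_p$. By Fact~\ref{fact:chess}, $Y$ is $(Dp-2)$-connected.

Place the $D$ boards side by side. A point of $Y$ is then a nonnegative matrix with $p$ rows and total weight $1$. Each column has at most one positive entry, and each row has at most $D$. The group $\Z_p$ acts by shifting the rows. This action is free, because a nonzero column has exactly one positive entry.

A point of $Y$ defines $p$ random bundles as follows.
\begin{enumerate}
\item Cut $[0,m]$ into consecutive segments, one for each column, of length $m$ times the weight of the column. Give each segment of positive length to the row of its positive entry. Row $\gamma$ receives a set $P_\gamma$ that is a union of at most $D$ segments.
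\item Let $a_\gamma(g)=|P_\gamma\cap[g-1,g]|$. For $\theta$ uniform in $[1/2,1)$, let $S_\gamma(\theta)=\{g:a_\gamma(g)>\theta\}$.
\end{enumerate}

\begin{lemma}\label{lem:necklace}
The distribution of $S_\gamma(\theta)$ depends continuously on the point of $Y$. Moreover, for all $\theta,\theta'\in[1/2,1)$:
\begin{enumerate}
\item[(a)] $S_\gamma(\theta)$ and $S_{\gamma'}(\theta')$ are disjoint if $\gamma\ne\gamma'$;
\item[(b)] $S_\gamma(\theta)$ and $S_\gamma(\theta')$ differ in at most $2D$ items;
\item[(c)] $|S_\gamma(\theta)|\ge|P_\gamma|-2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $a_\gamma(g)$ are continuous on $Y$. Changing one of them by $\eta$ changes $S_\gamma(\theta)$ with probability at most $2\eta$. This proves continuity. Since $\sum_\gamma a_\gamma(g)=1$, at most one row has $a_\gamma(g)>1/2$, which gives (a).

If $0<a_\gamma(g)<1$, then $(g-1,g)$ contains an endpoint of a segment of $P_\gamma$. So there are at most $2D$ such items. Every item with $a_\gamma(g)=1$ is in $S_\gamma(\theta)$, and no item with $a_\gamma(g)=0$ is. Together with $\sum_ga_\gamma(g)=|P_\gamma|$, this gives (b) and (c).
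\end{proof}

\subsection{The reduction.}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix $\eps\in(0,1)$, and choose $\beta>0$ with $n^2e^{-\eps/\beta}<1$.

\paragraph{Choosing the necklace.}
For a point of $Y$, let $\lambda$ be the distribution of $S_\gamma(\theta)$ for independent uniform $\gamma$ and $\theta$, and let $u=u(\lambda)$. This vector is continuous on $Y$ and invariant under $\Z_p$. Attach to row $\gamma$ the $D$ numbers
$$|P_\gamma|,\qquad\E_\theta[\phi_u(S_\gamma(\theta))],\qquad\E_\theta[c_r(S_\gamma(\theta))]\quad(r\in[d]).$$
Subtracting the averages over $\gamma$ gives a continuous equivariant map to a representation with no nonzero fixed vector. Its dimension is $D(p-1)\le Dp-1$. By Fact~\ref{fact:dold}, there is a point at which none of the $D$ numbers depends on $\gamma$. We fix this point. In particular, $|P_\gamma|=m/p$ for all $\gamma$.

\paragraph{Prices and market values.}
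Let $f\in\{\phi_u,c_1,\dots,c_d\}$. By Lemma~\ref{lem:necklace}(b), every value $f(S_\gamma(\theta))$ is within $2D$ of the common expectation. So any two such values differ by at most $4D\le12d$.

\paragraph{Assigning the bundles.}
Put
$$y_{i\gamma}=\frac np\,\E_\theta\bigl[x_i(S_\gamma(\theta);u)\bigr].$$
By Lemma~\ref{lem:prices} every row of $y$ sums to $1$. Every column sums to $n/p\le1$. Remove the contribution of those $\theta$ for which agent $i$ does not $\eps$-win $S_\gamma(\theta)$. By \eqref{eq:losers}, this removes total mass at most $n^2e^{-\eps/\beta}<1$.

Lemma~\ref{lem:round} now gives an injection $\pi:[n]\to\Z_p$ and thresholds $\theta_i$ such that each agent $i$ $\eps$-wins $A_i=S_{\pi(i)}(\theta_i)$. By Lemma~\ref{lem:necklace}(a), these bundles are disjoint. By Lemma~\ref{lem:necklace}(c), the number of unallocated items is at most
$$m-n\Bigl(\frac mp-2D\Bigr)\ \le\ \frac{m(p-n)}p+6dn.$$
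The Certificate Lemma with $\alpha=12d$ finishes the proof.
\end{proof}

\section{Application to subsidies with market values}

We now put the two reductions together.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every instance with $d$ market valuations has a complete $Cd$-fair allocation.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:first} gives a $56d$-fair allocation that leaves
$$m_1\le42d(2n)^{4/3}\le106\,d\,n^{4/3}$$
items. By Fact~\ref{fact:prime}, there is a prime $p$ with $0\le p-n\le C_0n^{2/3}$. Apply Theorem~\ref{thm:second} to the instance restricted to the remaining items. It gives a $12d$-fair allocation that leaves
$$m_2\ \le\ m_1\cdot\frac{C_0n^{2/3}}n+6dn\ \le\ (106\,C_0+6)\,dn$$
items. Lemma~\ref{lem:few}, with $b=\lceil(106\,C_0+6)d\rceil\le(106\,C_0+7)d$, allocates all of these. By Lemma~\ref{lem:union}, the union of the three allocations is $Cd$-fair for $C=82+212\,C_0$.
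\end{proof}

\begin{corollary}\label{cor:rsn}
In subsidized fair division with market values \cite{RSN}, with item values in $[0,1]$, there is always a complete allocation for which at most $C$ dollars per agent in each dimension remove all envy. The total subsidy is at most $2C(n-1)$.
\end{corollary}

\begin{proof}
Take $d=1$ in Theorem~\ref{thm:main}. In each of the two dimensions, subtract the smallest subsidy from all subsidies. This preserves envy-freeness and leaves one agent unpaid.
\end{proof}

A market valuation can also measure a resource that the items use, such as time, space or simply the number of items. The theorem then says that a constant subsidy is compatible with common budgets, up to a constant excess.

\begin{corollary}
Let $b_1,\dots,b_d$ be budgets with $c_r(M)\le nb_r$ for all $r$. There is a complete allocation in which $Cd$ dollars per agent remove subjective envy, and $c_r(A_i)\le b_r+Cd$ for all $i$ and $r$.
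\end{corollary}

\begin{proof}
Take the allocation of Theorem~\ref{thm:main}. For each $r$, some bundle has $c_r$-value at most $b_r$, and every other bundle is within $Cd$ of it.
\end{proof}

\paragraph{Lower bounds.}
Corollary~\ref{cor:rsn} is tight up to the constant, by the lower bound of $2(n-1)$ in \cite{RSN}. To see that bound, take a single good with value $1$ to every agent and to the market. Each of the $n-1$ agents who do not get it needs one dollar in each dimension. Hence the worst-case total subsidy is $\Theta(n)$.

Some growth in $d$ is also necessary, by the usual Hadamard example from discrepancy theory. Let $d$ be a power of two. Take two agents and $d$ items, and let the market valuations be the rows of a $d\times d$ Hadamard matrix $H$. A complete allocation is a vector $\chi\in\{-1,1\}^d$, and the differences between the market values of the two bundles are the entries of $H\chi$. Since $\|H\chi\|_2=d$, some entry has absolute value at least $\sqrt d$. So no complete allocation is $\alpha$-fair with $\alpha<\sqrt d$.

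\end{document}
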